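# GAUSSIAN ESTIMATION OF LINEAR TIME SERIES WITHOUT STATIONARITY

Claude

*Autonomous unpublished manuscript*

The Gaussian (conditional sum of squares) estimator is studied for vector time series whose autoregressive filter is analytic in the open unit disc, with no condition on the unit circle. The estimator is shown to be strongly consistent, under finite variance, whatever combination of unit, fractional, cyclical and explosive roots is present, provided that each explosive root has geometric multiplicity one. Whenever this proviso fails, some smooth identified model has an inconsistent estimator. The limit distribution is obtained for fractionally cointegrated systems with any number of unknown memory parameters and arbitrary gaps between them.

*AMS subject classification.* 62M10, 62F12.

*Key words and phrases.* Conditional sum of squares, explosive roots, fractional cointegration, nonstationarity, strong consistency.

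## 1. Introduction.

For stationary linear time series, one theorem gives the consistency of Gaussian estimation in essentially every parametric model. It is due to Hannan [5], was extended to vectors in [4], and needs only ergodicity and second moments. For nonstationary series, results of comparable scope exist for finite autoregressions, where the estimator has a closed form. Lai and Wei [13] proved strong consistency for all roots in the scalar case. In the vector case consistency holds unless an explosive root has geometric multiplicity greater than one [3, 15, 16, 18].

When the estimator is defined implicitly, the objective function converges on part of the parameter space and diverges, at varying rates, on the rest. Consistency has therefore been proved one model at a time. Ling and Li [14] treat fractional ARMA models with unit roots. Hualde and Robinson [8] allow an arbitrary interval for a scalar memory parameter under four moments, and there are extensions to noncointegrated vectors [17] and to trends [6]. Johansen and Nielsen [11, 12] treat the fractionally cointegrated VAR, which has one memory gap, under eight moments. Systems with several gaps have been estimated by stepwise semiparametric methods [1, 7]. General results on nonlinear least squares either leave the growth of the objective function to be checked in each model [9] or assume stability [23]. To our knowledge, it has remained open whether Hannan's theorem has a nonstationary counterpart.

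This paper supplies one. The filter need only be analytic in the open unit disc and Hölder continuous in the parameter, and the innovations need only be ergodic martingale differences with finite variance. The multiplicity condition known from autoregressions turns out to be necessary and sufficient for the estimator to be consistent in every such model containing the true filter. Among the cases covered are vector ARMA models with explosive and unit roots, nonstationary cyclical models with several unknown frequencies, and fractionally cointegrated systems of unknown structure. For the last class we also derive the joint limit distribution of the global estimator, again under two moments.

The parameter space is assumed to be compact. Hölder continuity is more than Hannan needs, but an example shows that continuity alone is insufficient here. The distribution theory assumes independent innovations and no deterministic terms.

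## 2. Gaussian estimation.

We identify a sequence $a_1,a_2,\dots$ with the formal series $a(z)=\sum_{t\ge1}a_tz^{t-1}$. If $c(z)=\sum_{j\ge0}c_jz^j$ is a filter, the product $ca$ is the sequence $(ca)_t=\sum_{j=0}^{t-1}c_ja_{t-j}$. The observations $x_t\in\mathbb R^r$ satisfy

$$\Pi(z;\theta_0)x(z)=\mu(z;\theta_0)+\varepsilon(z)+\rho(z).\tag{1}$$

Here $\Pi(z;\theta)$ is an $r\times r$ filter with real coefficients and $\Pi(0;\theta)=I$, $\mu$ is a real deterministic term, $\varepsilon_t$ is the innovation, and $\rho_t$ is the effect of presample values. Write $\Pi_0=\Pi(\cdot;\theta_0)$ and $\mathbb D=\{z:|z|<1\}$.

### 2.1. Likelihood and estimator.

Define the residuals and their second moment matrix by

$$e(z;\theta)=\Pi(z;\theta)x(z)-\mu(z;\theta),\qquad S_n(\theta)=\frac1n\sum_{t=1}^ne_t(\theta)e_t(\theta)'.$$

The map from $(x_1,\dots,x_n)$ to $(e_1(\theta),\dots,e_n(\theta))$ has unit Jacobian. Maximizing the Gaussian likelihood that ignores $\rho$ therefore gives

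$$\widehat\theta\in\arg\min_{\theta\in\Theta}\det S_n(\theta),\qquad\widehat\Omega=S_n(\widehat\theta).$$

### 2.2. Consistency.

The conditions are as follows, with $\mathcal F_t=\sigma(\varepsilon_s,s\le t)$.

ASSUMPTION 1. The sequence $(\varepsilon_t)_{t\in\mathbb Z}$ is strictly stationary and ergodic, $E(\varepsilon_t|\mathcal F_{t-1})=0$, and $\Omega=E\varepsilon_t\varepsilon_t'$ is finite and positive definite.

ASSUMPTION 2. Each $\rho_t$ is $\mathcal F_0$-measurable, and $n^{-1}\sum_1^n|\rho_t|^2\to0$ a.s.

ASSUMPTION 3. The set $\Theta\subset\mathbb R^k$ is compact and contains $\theta_0$. The functions $\Pi(\cdot;\theta)$ and $\mu(\cdot;\theta)$ are analytic in $\mathbb D$. For some $\alpha\in(0,1]$ and every $s<1$, there is $K_s<\infty$ such that

$$\sup_{|z|\le s}\{|\Pi(z;\theta)-\Pi(z;\tilde\theta)|+|\mu(z;\theta)-\mu(z;\tilde\theta)|\}\le K_s|\theta-\tilde\theta|^\alpha,\qquad\theta,\tilde\theta\in\Theta.$$

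ASSUMPTION 4. $\operatorname{rank}\Pi_0(z)\ge r-1$ for every $z\in\mathbb D$.

Assumption 1 allows conditional heteroskedasticity. Assumption 3 permits zeros, poles, branch points and essential singularities on the unit circle, whose positions may depend on $\theta$. The zeros of $\det\Pi_0$ in $\mathbb D$ correspond to explosive roots. Assumption 4 allows infinitely many of them, of any algebraic multiplicity, and it is automatic when $r=1$.

Let $\Theta_0=\{\theta\in\Theta:\Pi(\cdot;\theta)=\Pi_0\}$.

THEOREM 2.1. *Under (1) and Assumptions 1–4, almost surely,*

$$\operatorname{dist}(\widehat\theta,\Theta_0)\to0,\qquad\widehat\Omega\to\Omega,\qquad\frac1n\sum_{t=1}^n|e_t(\widehat\theta)-\varepsilon_t|^2\to0.$$

*In particular, $\widehat\theta\to\theta_0$ a.s. if $\Theta_0=\{\theta_0\}$.*

The next theorem shows that Assumption 4 is the exact condition on the true filter. It extends the inconsistency found for autoregressions in [16, 18].

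THEOREM 2.2. *Let Assumption 1 hold and let $\Pi_0x=\varepsilon$, where $\Pi_0$ is analytic in $\mathbb D$, has real coefficients, satisfies $\Pi_0(0)=I$ and violates Assumption 4. Then there is a family satisfying Assumption 3, affine and one-to-one in $\theta$ and with $\theta_0$ interior, for which, almost surely,*

$$\liminf|\widehat\theta-\theta_0|>0,\qquad\limsup\det\widehat\Omega<\det\Omega.$$

The proof of Theorem 2.1 never computes a limit of $S_n(\theta)$. We show that residual sequences of moderate size can be approximated from a nonrandom list of $e^{o(n)}$ filters, and then apply an exponential martingale inequality to each member of the list. Combining a covering with such an inequality is a standard method [24]. The difficulty lies in the covering, because the filter taking innovations to residuals can grow exponentially. A Bézout identity for analytic functions shows that this growth always produces large residuals.

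REMARK 1. The theorem needs no identification, so it applies to overfitted models. It makes no claim about parameters that enter only $\mu$. Some of these, such as the initial level of a random walk, cannot be estimated consistently.

### 2.3. Limit distribution.

We now specialize to fractional systems. For a matrix $D$, put $(1-z)^D=\exp\{D\log(1-z)\}$. Let $\mathcal W$ be the Banach algebra of $r\times r$ filters with absolutely summable coefficients.

ASSUMPTION 1′. Assumption 1 holds and the $\varepsilon_t$ are independent.

ASSUMPTION 2′. Assumption 2 holds, $\sum_t|\rho_t|<\infty$ a.s., and $\mu\equiv0$.

ASSUMPTION 3′. Assumption 3 holds and $\Theta_0=\{\theta_0\}$. In suitable local coordinates, $\theta_0=0$ is interior to $\Theta$ and, near $0$,

$$\Pi(z;\theta)=A(z;\theta)(1-z)^{D_0+\Lambda(\theta)}\Big(I+\sum_{l\in\mathcal G}\theta_lE_l\Big)B_0,\tag{2}$$

where:

(a) $D_0=\operatorname{diag}(d_1,\dots,d_r)$ is real and $B_0$ is nonsingular;

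(b) $\Lambda(\theta)$ is real analytic, commutes with $D_0$ and vanishes at $0$;

(c) $\theta\mapsto A(\cdot;\theta)\in\mathcal W$ is real analytic, and $A_0(z)=A(z;0)$ is nonsingular for $|z|\le1$;

(d) $\mathcal G\subset\{1,\dots,k\}$, the matrix $E_l$ has entry 1 in position $(i_l,j_l)$ and zeros elsewhere, and these positions are distinct.

ASSUMPTION 4′. The filters $\dot C_l=(\partial\Pi/\partial\theta_l)|_{\theta=0}\,\Pi_0^{-1}$, $l=1,\dots,k$, are linearly independent.

Under (2), the $i$th component of $B_0x_t$ has memory $d_i$. For $l\in\mathcal G$, the coordinate $\theta_l$ perturbs a row of $B_0$, and we call $b_l=d_{j_l}-d_{i_l}$ its gap. Set $b_l=0$ for $l\notin\mathcal G$. Divide the coordinates into classes 1, 2 and 3 according as $b_l<\frac12$, $b_l=\frac12$ or $b_l>\frac12$, and define, respectively,

$$a_l=n^{1/2},\qquad a_l=(n\log n)^{1/2},\qquad a_l=n^{b_l}.$$

Let $W$ be a Brownian motion with covariance $\Omega$. Put $N_l=A_0(1)E_lA_0(1)^{-1}$ and, in class 3,

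$$X_l(s)=N_l\int_0^sk_l(s-v)\,dW(v),\qquad k_l(s)=s^{b_l-1}/\Gamma(b_l).$$

Let $J=\operatorname{diag}(J_1,J_2,J_3)$, where the $(l,l')$ entries of the three blocks are

$$\sum_{j\ge1}\operatorname{tr}(\dot C_{lj}'\Omega^{-1}\dot C_{l'j}\Omega),\qquad\frac1\pi\operatorname{tr}(N_l'\Omega^{-1}N_{l'}\Omega),\qquad\int_0^1X_l'\Omega^{-1}X_{l'}\,ds.$$

Finally, let $U=(U_1',U_2',U_3')'$, where $U_1\sim N(0,J_1)$, $U_2\sim N(0,J_2)$ and $W$ are independent, and $U_3$ has entries $\int_0^1X_l'\Omega^{-1}dW$.

THEOREM 2.3. *Under (1) and Assumptions 1′–4′, $J$ is a.s. positive definite and, jointly,*

$$(a_l\widehat\theta_l)_{l\le k}\xrightarrow{d}-J^{-1}U,\qquad n\log\frac{\det S_n(\theta_0)}{\det S_n(\widehat\theta)}\xrightarrow{d}U'J^{-1}U.$$

*If $i_l\ne j_{l'}$ for all $l,l'$ in class 3, then $U$ is $N(0,J)$ conditionally on $J$, and the second limit is $\chi^2_k$.*

REMARK 2. The last condition holds when there are at most two distinct memory parameters, as in the bivariate model of [19]. It also holds when all the $d_i$ lie in an interval of length one. Without it we do not assert mixed normality.

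## 3. Examples.

### 3.1. ARMA models and their extensions.

Let $\Pi=\Psi(z)^{-1}\Phi(z)$, where $\Phi$ and $\Psi$ are matrix polynomials equal to $I$ at $0$. Assumption 3 holds on any compact set of coefficients on which $\det\Psi$ has no zero in $\mathbb D$. With $\mathcal F_0$-measurable starting values, $\rho$ is $\Psi_0^{-1}$ times a polynomial. Assumption 2 then holds if $\det\Psi_0$ has no zero on the unit circle, or if the recursion starts from zero. Theorem 2.1 thus covers every pattern of unit roots and cointegration, together with explosive roots of geometric multiplicity one.

Assumption 3 is preserved under sums and products. One may therefore include factors $(1-z)^d$ and $(1-2z\cos\omega_j+z^2)^{d_j}$, with all exponents and frequencies unknown in arbitrary compact sets. A mean such as $m_t=\beta t^\gamma\cos\omega t$ is included by taking $\mu=\Pi m$. The fractionally cointegrated VAR filter of [11] also satisfies Assumption 3.

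### 3.2. Fractional cointegration of unknown structure.

Let $x=(1-z)^{-D_*}u$, where $u_t$ is a stationary vector ARMA process with innovations satisfying Assumption 1′, and $D_*=B_0^{-1}D_0B_0$ with $D_0$ real and diagonal. Consider the model

$$\Pi(z;\psi,D)=\Psi(z;\psi)^{-1}\Phi(z;\psi)(1-z)^D.\tag{3}$$

Matrix exponents of this kind are familiar from operator fractional Brownian motion [2].

On the ARMA part we impose the usual conditions. The parameter $\psi$ lies in a compact set with $\psi_0$ interior, the coefficients are analytic near that set, and $\det\Phi\det\Psi\ne0$ for $|z|\le1$. The filter $\Psi^{-1}\Phi$ determines $\psi_0$ and has linearly independent derivatives there. The matrix $D$ ranges over a compact neighborhood of $D_*$, of any size, in one of two spaces:

(i) all real matrices, if no two $d_i$ differ by a nonzero integer;

(ii) the upper triangular matrices, if $D_*$ is upper triangular with nondecreasing diagonal.

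Lemma 5.5 shows that Assumptions 1′–4′ hold. The local coordinates are $\psi-\psi_0$ and the free entries of $\Lambda$ and $\Gamma$ in

$$D=B^{-1}(D_0+\Lambda)B,\qquad B=(I+\Gamma)B_0,\tag{4}$$

where $\Lambda_{ij}=0$ if $d_i\ne d_j$, and $\Gamma_{ij}=0$ if $d_i=d_j$.

By Theorem 2.3, the eigenvalues of $\widehat D$ are $n^{1/2}$-consistent for the $d_i$. Grouping those within $n^{-1/4}$ of each other therefore recovers the number of distinct memory parameters and their multiplicities, with probability tending to one (grouping of memory estimates is also used in [20]). The corresponding left invariant subspaces of $\widehat D$ estimate the cointegrating spaces, with error $\widehat\Gamma$ described by Theorem 2.3. A single optimization thus estimates the whole structure, and no cointegrating rank has to be specified.

### 3.3. The role of Assumption 3.

*Analyticity cannot be dropped.* Let $x_t=\varepsilon_t$ be i.i.d. $N(0,1)$, and fit $\Pi=(1-\theta z)^{-1}$ with $\theta\in[0,4]$. With positive probability $\varepsilon(\frac14)\varepsilon(\frac13)<0$, so that $\varepsilon(z)$ has a zero $\zeta\in[\frac14,\frac13]$. Then $e_t(1/\zeta)=-\sum_{j\ge1}\zeta^j\varepsilon_{t+j}$, and

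$$\limsup S_n(1/\zeta)\le E\Big(\sum_{j\ge1}3^{-j}|\varepsilon_j|\Big)^2\le\tfrac14.$$

By Theorem 2.1, $\min_{[0,1]}S_n\to1$. Hence $\widehat\theta>1$ eventually on this event, although $\theta_0=0$.

*Continuity cannot replace Hölder continuity.* Let $x_t=\varepsilon_t$ be independent random signs. Take the filters $1$, $1+z/4$ and $1+z/4+z^mg(z)$, where $m\ge2$, $\deg g<m$, and the coefficients of $g$ lie in $m^{-2}\mathbb Z\cap[-2m^2,2m^2]$. Under locally uniform convergence, these form a convergent sequence, its limit, and the isolated true filter $1$. They can therefore be indexed continuously and injectively by a compact subset of $\mathbb R$.

Let $n=2m$, and let $w$ be the vector of the last $m$ residuals of $1+z/4$. Adding $z^mg$ changes $w$ to $w+Tg$, where $T$ is the lower triangular Toeplitz matrix of $\varepsilon_1,\dots,\varepsilon_m$. Since $|\det T|=1$ and $|T|\le m$, at least $m/2$ singular values of $T$ are at least $1/m$. Let $P$ project onto their left singular vectors. Some admissible $g$ gives $Tg=-Pw+o(1)$.

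Given $T$, the covariance of $w$ is at least $\frac9{16}I$, so $E|Pw|^2\ge9n/64$. Thus $E\min S_n\le\frac{17}{16}-\frac9{64}+o(1)$, while $S_n(\theta_0)=1$. It follows that $\Pr(\widehat\theta\ne\theta_0)\ge\frac5{64}-o(1)$ along even $n$.

## 4. Proofs.

Throughout, $K$ is a generic constant. For a power series $f$, $\|f\|_1$ and $\|f\|_2$ denote the $\ell^1$ and $\ell^2$ norms of its first $n$ coefficients. We use Young's inequality $\|fg\|_p\le\|f\|_1\|g\|_p$ and Cauchy's estimate

$$\|f\|_1\le K_\lambda e^{\lambda n}\max_{|z|=e^{-\lambda}}|f(z)|,\qquad\lambda>0,\tag{5}$$

valid when $f$ is analytic on $|z|\le e^{-\lambda}$. In particular, $\|f\|_1\le e^{o(n)}$ if $f$ is analytic in $\mathbb D$.

Put $y=\mu(\cdot;\theta_0)+\varepsilon+\rho$, which is a.s. analytic in $\mathbb D$, and put $C(\theta)=\Pi(\cdot;\theta)\Pi_0^{-1}=\sum_jC_j(\theta)z^j$. Then $C_0(\theta)=I$, each $C_j$ is continuous, and

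$$e(\theta)=C(\theta)y-\mu(\theta)\tag{6}$$

as formal series. For the filter $(1-z)^d$, this exact representation is the one used in [22] and [8].

### 4.1. Proof of consistency.

Let

$$\mathcal T_n=\{(\theta,v)\in\Theta\times\mathbb R^r:|v|=1,\ v'S_n(\theta)v\le|\Omega|+1\}.$$

The main step is to show that, for each fixed $h\ge0$,

$$\sup_{\mathcal T_n}\Big|\frac1n\sum_{t=h+1}^nv'e_t(\theta)\varepsilon_{t-h}'-v'C_h(\theta)\Omega\Big|\to0\quad\text{a.s.}\tag{7}$$

By Lemma 5.2, there are a.s. a matrix $P$ and a row vector $q$, both analytic in $\mathbb D$, with $\Pi_0P+yq=I$. Multiplying by $v'C(\theta)$ and using (6) gives

$$v'C(\theta)=v'\Pi(\theta)P+\{v'e(\theta)+v'\mu(\theta)\}q.$$

On $\mathcal T_n$ we have $\|v'e(\theta)\|_1\le Kn$. Every other factor on the right has norm at most $e^{o(n)}$, uniformly in $\theta$, by (5) and Assumption 3. Hence

$$\sup_{\mathcal T_n}\|v'C(\theta)\|_1\le e^{o(n)}\quad\text{a.s.}\tag{8}$$

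For $t>h$ define

$$w_t(\theta,v)=v'e_t(\theta)-\sum_{j=0}^hv'C_j(\theta)\varepsilon_{t-j}.$$

By (6), this is $\mathcal F_{t-h-1}$-measurable for fixed $(\theta,v)$. Below, sums over $t$ run from $h+1$ to $n$. The matrices $C_0,\dots,C_h$ are bounded on $\Theta$, so the ergodic theorem reduces (7) to

$$\sup_{\mathcal T_n}\Big|\frac1n\sum_tw_t\varepsilon_{t-h}\Big|\to0\quad\text{a.s.}\tag{9}$$

It also gives a nonrandom $M$ such that, a.s. for large $n$, $\sum_tw_t^2\le Mn/2$ on $\mathcal T_n$.

Fix $\eta>0$ and put

$$\bar\varepsilon_t=\varepsilon_tI\{|\varepsilon_t|\le B\}-E(\varepsilon_tI\{|\varepsilon_t|\le B\}|\mathcal F_{t-1}),$$

with $B$ so large that $E|\varepsilon_t-\bar\varepsilon_t|^2<\eta^2$. For fixed $(\theta,v)$, each coordinate $i$ and each real $s$, Hoeffding's lemma shows that $\exp(s\sum w_t\bar\varepsilon_{i,t-h}-2s^2B^2\sum w_t^2)$ is a supermartingale in $n$. Taking $s=\pm\eta/(4B^2M)$, we obtain

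$$\Pr\Big(\Big|\sum_tw_t\bar\varepsilon_{i,t-h}\Big|>\eta n,\ \sum_tw_t^2\le Mn\Big)\le2e^{-2\tau n},\qquad\tau=\frac{\eta^2}{16B^2M}.\tag{10}$$

Apply Lemma 5.3 with this $\tau$, obtaining $\delta$, $\mathcal U_n$ and $\mathcal N_n$. The set $\mathcal N_n$ is nonrandom and has at most $e^{\tau n}$ points. By the Borel–Cantelli lemma, a.s. for large $n$ the event in (10) occurs at no point of $\mathcal N_n$.

By (8), $\mathcal T_n\subset\mathcal U_n$ for large $n$. So each point of $\mathcal T_n$ has an approximant in $\mathcal N_n$, whose sequence $\tilde w_t$ satisfies

$$\Big(\sum_t(w_t-\tilde w_t)^2\Big)^{1/2}\le e^{-\delta n}(\|y\|_2+\|\varepsilon\|_2+1)\to0.$$

In particular, $\sum_t\tilde w_t^2\le Mn$ eventually, and hence $|\sum_t\tilde w_t\bar\varepsilon_{t-h}|\le r^{1/2}\eta n$. By the Cauchy–Schwarz inequality and the ergodic theorem for $|\varepsilon_t-\bar\varepsilon_t|^2$, the upper limit in (9) is at most $(r^{1/2}+M^{1/2})\eta$. Letting $\eta\to0$ along a sequence proves (9), and hence (7).

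Now take $h=0$ in (7). Uniformly on $\mathcal T_n$,

$$v'S_n(\theta)v=v'\Omega v+n^{-1}\|v'(e(\theta)-\varepsilon)\|_2^2+o(1).\tag{11}$$

For unit vectors with $(\theta,v)\notin\mathcal T_n$, we have $v'S_n(\theta)v>v'\Omega v$ by definition. Thus $S_n(\theta)\ge(1-o(1))\Omega$ uniformly on $\Theta$.

On the other hand, $e(\theta_0)=\varepsilon+\rho$, so $\det\widehat\Omega\le\det S_n(\theta_0)\to\det\Omega$. The eigenvalues of $\Omega^{-1/2}\widehat\Omega\Omega^{-1/2}$ are therefore at least $1-o(1)$ and have product at most $1+o(1)$. This gives $\widehat\Omega\to\Omega$.

Consequently, for large $n$, $(\widehat\theta,v)\in\mathcal T_n$ for all unit $v$, and (11) yields $n^{-1}\|e(\widehat\theta)-\varepsilon\|_2^2\to0$. For $h\ge1$, (7) now gives

$$C_h(\widehat\theta)\Omega=\frac1n\sum_t\varepsilon_t\varepsilon_{t-h}'+o(1)\to0.$$

Every limit point of $\widehat\theta$ therefore has $C(\theta)=I$, and so belongs to $\Theta_0$. □

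### 4.2. Proof of inconsistency.

Let $\operatorname{rank}\Pi_0(\zeta)\le r-2$, where necessarily $0<|\zeta|<1$. Let $\theta$ range over the $r\times r$ matrices with $\theta\Pi_0(\zeta)=0$ and $|\theta|\le1$, taken real if $\zeta$ is real and complex otherwise. This is the unit ball of a real vector space. Set $\mu=0$ and

$$\Pi(z;\theta)=\Big(I+\frac z{z-\zeta}\theta+\frac z{z-\bar\zeta}\bar\theta\Big)\Pi_0(z).$$

The singularities are removable and the coefficients are real. The family has the stated properties, with $\theta_0=0$.

Put $\xi_t=\sum_{j\ge0}\zeta^j\varepsilon_{t+j}$. Expanding $z/(z-\zeta)=-\sum_{j\ge1}\zeta^{-j}z^j$ gives

$$e_t(\theta)=g_t(\theta)-2\operatorname{Re}(\zeta^{1-t}\theta\xi_1),\qquad g_t(\theta)=\varepsilon_t+2\operatorname{Re}(\theta\xi_t).$$

By the ergodic theorem, a.s. and uniformly in $\theta$,

$$\frac1n\sum_1^ng_tg_t'\to\Omega(\theta)=\Omega+2(\operatorname{Re}\theta)\Omega+2\Omega(\operatorname{Re}\theta)'+O(|\theta|^2).$$

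The left null space of $\Pi_0(\zeta)$ has dimension at least two. It therefore contains a random unit vector $u$, real if $\zeta$ is real, with $u'\xi_1=0$. At $\theta=-s\bar uu'$ we have $e_t=g_t$ and $\log\det\Omega(\theta)=\log\det\Omega-4s+O(s^2)$. A small fixed $s>0$ shows that $\limsup\det\widehat\Omega<\det\Omega$.

For any $\theta$ and unit $v$, the sequence $w=v'(e-g)$ lies in the span of $(\zeta^{-t})$ and $(\bar\zeta^{-t})$. Such a sequence is determined by $w_{n-1},w_n$ and decays geometrically backwards, so $\|w\|_1\le K\|w\|_2$. Hence

$$\|v'e\|_2^2\ge\|v'g\|_2^2-2K\max_{t\le n}|g_t|\,\|w\|_2+\|w\|_2^2\ge\|v'g\|_2^2-K^2\max_{t\le n}|g_t|^2.$$

The last term is $o(n)$ a.s., uniformly in $\theta$, by stationarity and finite variance. Thus $S_n(\theta)\ge\Omega(\theta)-o(1)I$ uniformly. If $\widehat\theta\to0$ along a subsequence, then $\liminf\det\widehat\Omega\ge\det\Omega$ along it, a contradiction. □

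### 4.3. Proof of the limit distribution.

Since $\det\Pi_0$ has no zero in $\mathbb D$, Theorem 2.1 gives $\widehat\theta\to0$ and $\widehat\Omega\to\Omega$. The asserted limit does not depend on $\rho$. We may therefore condition on $\mathcal F_0$ and treat $\rho$ as a nonrandom summable sequence.

For a nonrandom filter $c$ we then have $E|(cy)_t|^2\le K\|c\|_2^2$ for $t\le n$. If $c_0=\dots=c_h=0$, martingale orthogonality and the summability of $\rho$ give

$$E\|cy\|_2+E\Big|\sum_{t=h+1}^n(cy)_ty_{t-h}'\Big|\le Kn^{1/2}\|c\|_2.\tag{12}$$

Put $F(\theta)=A(z;\theta)(1-z)^{\Lambda(\theta)}$, and let $\dot F_l$ be its partial derivatives at $0$. From (2),

$$\begin{aligned}C(\theta)&=F(\theta)\Big\{I+\sum_{l\in\mathcal G}\theta_l(1-z)^{-b_l}E_l\Big\}A_0^{-1},\\ \dot C_l&=\dot F_lA_0^{-1}+I\{l\in\mathcal G\}(1-z)^{-b_l}A_0E_lA_0^{-1}.\end{aligned}\tag{13}$$

Fix $\kappa=1/30$. For a Taylor series $f(\theta)=\sum_\nu\theta^\nu f_\nu$ with filters as coefficients, the norm $[f]=\sum_\nu\eta^{|\nu|}\|f_\nu\|_1$ is submultiplicative. Wiener's lemma gives $A_0^{-1}\in\mathcal W$, so $[A]$ and $[A^{-1}]$ are bounded in $n$ for small $\eta>0$. Also $[\Lambda\log(1-z)]\le K\eta(1+\log n)$. We can therefore fix $\eta$ so that

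$$[F]+[F^{-1}]\le Kn^\kappa.\tag{14}$$

Since $\|(1-z)^{-b_l}\|_2\le Ka_ln^{-1/2}$, (13) and (14) give an expansion

$$C(\theta)-I=\sum_l\theta_l\sum_\nu\theta^\nu G_{l\nu},\qquad G_{l0}=\dot C_l,\qquad\sum_\nu\eta^{|\nu|}\|G_{l\nu}\|_2\le Ka_ln^{\kappa-1/2}.$$

The left side vanishes at $z=0$, so we may delete the constant term of every $G_{l\nu}$.

Define

$$|\theta|_n^2=\sum_la_l^2\theta_l^2,\qquad Z_l=\dot C_ly,\qquad Y(\theta)=e(\theta)-y,\qquad R(\theta)=Y(\theta)-\sum_l\theta_lZ_l.$$

Apply (12) to each $G_{l\nu}$ and sum. Uniformly in $|\theta|\le\eta$,

$$\Big|\sum_tY_ty_t'\Big|\le O_p(n^\kappa)|\theta|_n,\qquad\|R\|_2+\Big|\sum_tR_ty_t'\Big|\le O_p(n^\kappa)|\theta|\,|\theta|_n.\tag{15}$$

For fixed $h\ge1$, separate the lags $1,\dots,h$ of $C(\theta)$, whose coefficients are $O(|\theta|)$. Applying the law of large numbers to these lags and (12) to the others gives

$$\sum_tY_ty_{t-h}'=nC_h(\theta)\Omega+o_p(n)|\theta|+O_p(n^\kappa)|\theta|_n.\tag{16}$$

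We next bound $\|Y\|_2$ from below. By Assumption 4′, there is $H$ such that $\theta\mapsto(C_1(\theta),\dots,C_H(\theta))$ has an injective derivative at $0$. After reducing $\eta$, we have $|\theta|\le K\sum_{h=1}^H|C_h(\theta)|$ for $|\theta|\le\eta$. Then (16) and the Cauchy–Schwarz inequality give

$$n^{1/2}|\theta|\le O_p(1)\|Y\|_2+O_p(n^{\kappa-1/2})|\theta|_n.\tag{17}$$

Furthermore, (13) yields the identity

$$A_0F^{-1}Y=\sum_l\theta_lZ_l+Qy,\qquad Q=I-A_0F^{-1}-\sum_l\theta_l\dot F_lA_0^{-1}.$$

The Taylor series of $Q$ has no constant or linear term, so $\|Q\|_1\le Kn^\kappa|\theta|^2$ by (14). Lemma 5.4 gives $|\theta|_n\le O_p(1)\|\sum_l\theta_lZ_l\|_2$. Therefore

$$|\theta|_n\le O_p(n^\kappa)(\|Y\|_2+n^{1/2}|\theta|).$$

Insert (17) and absorb the term $O_p(n^{2\kappa-1/2})|\theta|_n$. With probability tending to one, uniformly in $|\theta|\le\eta$,

$$|\theta|_n\le O_p(n^\kappa)\|Y(\theta)\|_2.\tag{18}$$

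Concavity of $\log\det$ and the definition of $\widehat\theta$ give $\operatorname{tr}[\widehat\Omega^{-1}\{\widehat\Omega-S_n(0)\}]\le0$. Moreover,

$$n\{S_n(\theta)-S_n(0)\}=\sum_t(Y_ty_t'+y_tY_t'+Y_tY_t').\tag{19}$$

Since $\widehat\Omega\to\Omega$, (15) implies $\|Y(\widehat\theta)\|_2^2\le O_p(n^\kappa)|\widehat\theta|_n$. Together with (18), this gives $|\widehat\theta|_n=O_p(n^{3\kappa})$.

It remains to work on the set $|\theta|_n\le n^{4\kappa}$. There the second bound in (15) is $O_p(n^{9\kappa-1/2})$. By (12), replacing $Y$ by $\sum_l\theta_lZ_l$ changes (19) by $O_p(n^{13\kappa-1/2})=o_p(1)$. Also (19) is $O_p(n^{8\kappa})$, so linearizing $n\log\det$ costs $O_p(n^{16\kappa-1})=o_p(1)$. With $\vartheta=(a_l\theta_l)_l$, we obtain, uniformly on this set,

$$n\log\frac{\det S_n(\theta)}{\det S_n(0)}=2\vartheta'U^{(n)}+\vartheta'J^{(n)}\vartheta+o_p(1),$$

where

$$U^{(n)}_l=\frac1{a_l}\sum_tZ_{lt}'S_n(0)^{-1}y_t,\qquad J^{(n)}_{ll'}=\frac1{a_la_{l'}}\sum_tZ_{lt}'S_n(0)^{-1}Z_{l't}.\tag{20}$$

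By Lemma 5.4, the minimizer $-(J^{(n)})^{-1}U^{(n)}$ of the quadratic is $O_p(1)$. Completing the square shows that $\widehat\vartheta$ differs from it by $o_p(1)$, and both limits follow.

For the last assertion, put $V=A_0(1)^{-1}W$ and $V^*=A_0(1)'\Omega^{-1}W$. Their cross-covariance matrix is $I$. With $\chi_l(s)=\int_0^sk_l(s-v)\,dV_{j_l}(v)$, the matrix $J_3$ is a function of the $\chi_l$, and $U_3$ has entries $\int_0^1\chi_l\,dV^*_{i_l}$. Under the stated condition, the families $(V_{j_l})$ and $(V^*_{i_l})$ are independent. Conditionally on the first family, $U$ is therefore $N(0,J)$. □

## 5. Technical lemmas.

Lemmas 5.1–5.3 hold under the assumptions of Theorem 2.1. The first is a stationary, finite variance version of the nonatomicity property used for explosive autoregressions in [13].

LEMMA 5.1. *If $0<|\zeta|<1$, $u\in\mathbb C^r\setminus\{0\}$ and $g$ is $\mathcal F_0$-measurable, then $\Pr(u'\varepsilon(\zeta)=g)=0$.*

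PROOF. Put $\xi_t=\sum_{j\ge0}\zeta^ju'\varepsilon_{t+j}$. Let $m_t$ be the mass of the largest atom of the conditional law of $\xi_{t+1}$ given $\mathcal F_t$. The sequence $m_t$ is stationary and ergodic.

For each $t\ge0$, the event $G=\{\xi_1=g\}$ can be written as $\{\xi_{t+1}=g_t\}$ with $g_t$ being $\mathcal F_t$-measurable. So $m_t\ge\Pr(G|\mathcal F_t)$, which tends to 1 on $G$ by Lévy's zero–one law. If $\Pr(G)>0$, the ergodic theorem forces $Em_0=1$. Then $\xi_1=E(\xi_1|\mathcal F_0)=0$ a.s., contradicting $E|\xi_1|^2\ge u'\Omega\bar u>0$. □

LEMMA 5.2. *Almost surely, there are an $r\times r$ matrix $P(z)$ and a $1\times r$ vector $q(z)$, analytic in $\mathbb D$, such that $\Pi_0P+yq=I$.*

PROOF. The zeros of $\det\Pi_0$ in $\mathbb D$ are nonrandom, nonzero and at most countable. At each zero $\zeta$, Assumption 4 shows that the left null space of $\Pi_0(\zeta)$ is spanned by one vector $u$. By Lemma 5.1, $u'y(\zeta)\ne0$ a.s. Hence, a.s., the $r\times(r+1)$ matrix $N(z)=[\Pi_0(z),y(z)]$ has rank $r$ throughout $\mathbb D$.

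Let $I_i$ be the identity matrix of order $r+1$ with column $i$ deleted. The minors $\det(NI_i)$ have no common zero. Every finitely generated ideal of analytic functions on $\mathbb D$ is principal ([21], Theorem 15.15), so there are analytic $g_i$ with $\sum_ig_i\det(NI_i)=1$. Then $\sum_ig_iI_i\operatorname{adj}(NI_i)$ is a right inverse of $N$. Take $P$ to be its first $r$ rows and $q$ its last row. □

LEMMA 5.3. *For every $\tau>0$ there is $\delta>0$ with the following property. For large $n$, the set*

$$\mathcal U_n=\{(\theta,v):\theta\in\Theta,\ |v|=1,\ \|v'C(\theta)\|_1\le e^{\delta n}\}$$

*has a nonrandom subset $\mathcal N_n$ of at most $e^{\tau n}$ points, such that each $(\theta,v)\in\mathcal U_n$ has an approximant $(\tilde\theta,\tilde v)\in\mathcal N_n$ with*

$$\|v'C(\theta)-\tilde v'C(\tilde\theta)\|_1+\|v'\mu(\theta)-\tilde v'\mu(\tilde\theta)\|_1\le e^{-\delta n}.$$

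PROOF. Choose $\lambda>0$ with $3\lambda(k+r)/\alpha\le\tau/3$. Let $p$ be the monic polynomial whose zeros are those of $\det\Pi_0$ in $|z|\le e^{-\lambda}$, counted with multiplicity, and let $m\ge0$ be its degree. Choose $\delta\in(0,\lambda)$ with $3\delta mr\le\tau/3$.

For every formal series $c$ and $n>m$,

$$\|c\|_1\le K\Big(\|pc\|_1+\sum_{j=n-m}^{n-1}|c_j|\Big).\tag{21}$$

To see this, let $c^\circ=\sum_{j<n}c_jz^j$. The first $n$ coefficients of $pc^\circ$ are those of $pc$, and the rest depend only on $c_{n-m},\dots,c_{n-1}$. On the unit circle, $c^\circ=p^{-1}\cdot pc^\circ$ and $p^{-1}$ has an absolutely convergent Fourier series. This gives (21).

Partition $\mathcal U_n$ by placing $(\theta,v)$ in a grid of cubes of side $e^{-3\lambda n/\alpha}$, and the coefficients $v'C_j(\theta)$, $n-m\le j<n$, in a grid of side $e^{-2\delta n}$. The number of nonempty cells is at most

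$$K\exp\{3\lambda(k+r)n/\alpha+3\delta mrn\}\le e^{\tau n}$$

for large $n$. Let $\mathcal N_n$ contain one point from each.

Let $c$ be the difference of the values of $v'C(\theta)$ at two points of one cell. We have $p\,v'C(\theta)=v'\Pi(\theta)\cdot p\Pi_0^{-1}$, and $p\Pi_0^{-1}$ is analytic on $|z|\le e^{-\lambda}$. So (5) and Assumption 3 give $\|pc\|_1\le Ke^{-2\lambda n}$. The same bound holds for the difference of the values of $v'\mu(\theta)$. By (21), $\|c\|_1\le Ke^{-2\delta n}$, and the result follows. □

LEMMA 5.4. *Under Assumptions 1′–4′, with $\rho$ nonrandom, the quantities in (20) satisfy $(U^{(n)},J^{(n)})\xrightarrow{d}(U,J)$, and $J$ is a.s. positive definite.*

PROOF. By (12), we may replace $S_n(0)$ by $\Omega$. We may also replace $y$ by $\varepsilon$, because $\|\dot C_l\rho\|_2$ and $E\sum_t|Z_{lt}||\rho_t|$ are $O(a_ln^{-1/2})$. For filters without constant term, define

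$$U_s(c)=n^{-1/2}\sum_{t\le ns}(c\varepsilon)_t'\Omega^{-1}\varepsilon_t,\qquad J_s(c,\tilde c)=n^{-1}\sum_{t\le ns}(c\varepsilon)_t'\Omega^{-1}(\tilde c\varepsilon)_t.$$

We need their limits at $s=1$ for the filters $c^{(l)}=n^{1/2}\dot C_l/a_l$, which satisfy $\|c^{(l)}\|_2=O(1)$. The bounds

$$E|U_s(c)|\le K\|c\|_2,\qquad E|J_s(c,\tilde c)|\le K\|c\|_2\|\tilde c\|_2\tag{22}$$

allow us to approximate these filters in $\|\cdot\|_2$.

For $b\ge\frac12$ and fixed $j$,

$$\|(z^j-1)(1-z)^{-b}\|_2\le j\|(1-z)^{1-b}\|_2=o(\|(1-z)^{-b}\|_2).$$

By dominated convergence, we may therefore replace $A_0E_lA_0^{-1}\in\mathcal W$ in (13) by its value $N_l$ at $z=1$ in classes 2 and 3. The filter $\dot F_lA_0^{-1}$ is square summable, and so is negligible in those classes. By Stirling's formula, we may then take, for $j\ge1$,

$$c^{(l)}_j=\dot C_{lj},\qquad c^{(l)}_j=(\pi j\log n)^{-1/2}N_l,\qquad c^{(l)}_j=n^{-1/2}k_l(j/n)N_l$$

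in classes 1, 2 and 3, respectively.

Let $c$ be in class 1 or 2, so that $\|c\|_1=o(n^{1/2})$, and let $\tilde c$ be in any class. Then $J_s(c,\tilde c)$ is a quadratic form in $(\varepsilon_1,\dots,\varepsilon_n)$. Its matrix has Frobenius norm at most $Kn^{-1/2}\|c\|_1\|\tilde c\|_2=o(1)$, and diagonal blocks that are uniformly $O(n^{-1})$. The off-diagonal part tends to zero in $L^2$, and the diagonal part obeys the weak law of large numbers. Therefore

$$J_s(c,\tilde c)=\sum_{j<ns}(s-j/n)\operatorname{tr}(c_j'\Omega^{-1}\tilde c_j\Omega)+o_p(1).$$

Within class 1 or class 2, the limit is $s$ times the stated entry of $J$. Between different classes it is zero, because the $\ell^2$ masses of the three classes concentrate on $j=O(1)$, $1\ll j\ll n$ and $j\asymp n$, respectively.

Put $W_n(s)=n^{-1/2}\sum_{t\le ns}\varepsilon_t$. Its predictable covariation with $U_s(c)$ is $n^{-1}\sum_{t\le ns}(c\varepsilon)_t$, which has $L^2$ norm at most $Kn^{-1/2}\|c\|_1\to0$. For every $B$,

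$$\max_{t\le n}|(c\varepsilon)_t|\le B\|c\|_1+\|c\|_2\Big(\sum_1^n|\varepsilon_t|^2I\{|\varepsilon_t|>B\}\Big)^{1/2},$$

so this maximum is $o_p(n^{1/2})$. Together with $\|c\varepsilon\|_2^2=O_p(n)$ and independence, this gives the conditional Lindeberg condition. By the martingale functional central limit theorem ([10], Theorem VIII.3.33), $W_n$ and the scores of classes 1 and 2 converge jointly to the independent limits $W$, $U_1$ and $U_2$.

In class 3, first multiply $k_l$ by a smooth cutoff vanishing near $0$, and call the result $f$. The corresponding sequence $(c\varepsilon)_t$ is the value at $s=t/n$ of

$$N_l\int_0^sf(s-v)\,dW_n(v)=N_l\int_0^s\dot f(s-v)W_n(v)\,dv,$$

where $\dot f$ is the derivative of $f$. This is a continuous linear function of $W_n$, from the supremum norm to $C^1[0,1]$. After an integration by parts, the score is a continuous functional of $W_n$, and the information entries are Riemann sums of such functions. The continuous mapping theorem gives joint convergence. The cutoff is removed by (22) and, in the limit, by the Itô isometry.

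Finally, $J_1$ is positive definite by Assumption 4′, and $J_2$ is positive definite because the $N_l$ are linearly independent. A linear relation among the $X_l$ would give one among processes $\chi_l$ with a common $i_l$, and hence with distinct $j_l$. Given the other components of $V$, the process $\chi_l$ is Gaussian in $L^2(0,1)$ with a covariance of infinite rank, since $\Omega$ is nonsingular and fractional integration is injective. It therefore lies in the finite-dimensional span of the others with probability zero. □

LEMMA 5.5. *In cases* (i) *and* (ii) *of Section 3.2, model (3) satisfies Assumptions 1′–4′.*

PROOF. Write $H(z;\psi)=\Psi^{-1}\Phi$ and $H_*=H(\cdot;\psi_0)$. Assumption 1′ was imposed, and Assumption 3 is immediate. The coefficients of $H_*$ decay geometrically, so $\rho_t=-\sum_{j\ge t}H_{*j}u_{t-j}$ satisfies Assumption 2′.

The derivative of (4) at $0$ is $(\Lambda,\Gamma)\mapsto B_0^{-1}(\Lambda+D_0\Gamma-\Gamma D_0)B_0$, which is a bijection. In case (ii), take $B_0$, $\Lambda$ and $\Gamma$ upper triangular; a diagonalizable triangular matrix has a triangular eigenbasis. Thus (4) defines analytic local coordinates, and (2) holds with $A=HB^{-1}$.

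Suppose that $\Pi(\cdot;\psi,D)=\Pi_0$, and put $w=1-z$. Then $G=w^Dw^{-D_*}=H^{-1}H_*$ is rational, and is analytic and nonsingular at $w=0$. It satisfies $w\,dG/dw=DG-GD_*$. Its Taylor coefficients in $w$ therefore obey

$$mG_m=DG_m-G_mD_*,\qquad m\ge0.$$

In case (i), the equation for $m=0$ shows that $D$ is similar to $D_*$. In case (ii), $G$ is upper triangular with diagonal entries $w^{D_{ii}-d_i}$, so $D_{ii}=d_i$. On the relevant space of matrices, the map $X\mapsto DX-XD_*$ thus has eigenvalues $d_i-d_j$, with $i\le j$ in case (ii). None is a positive integer, so $G_m=0$ for $m\ge1$. Hence $G$ equals its value $I$ at $z=0$, and $(\psi,D)=(\psi_0,D_*)$.

Suppose next that the derivative of $\Pi$ vanishes in a direction $(\dot\psi,\dot D)$. The derivative $\dot G$ of $w^Dw^{-D_*}$ in that direction equals $-H_*^{-1}\dot H$, which is analytic at $w=0$. It satisfies $w\,d\dot G/dw=D_*\dot G-\dot GD_*+\dot D$. The same eigenvalue argument shows that $\dot G$ is constant, and it vanishes at $z=0$. So $\dot D=0$ and $\dot H=0$, whence $\dot\psi=0$. This is Assumption 4′. □
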